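\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\WW{\mathbb{W}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\Pure{\mathcal{P}}
\def\Real{\mathcal{R}}
\def\Sym{\mathcal{S}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\hh{\mathsf{h}}
\def\dd{\mathrm{d}}
\def\ee{\mathsf{e}}
\def\LDS{\mathsf{LDS}}
\def\pkLp{\mathsf{pk\text{-}Lp}}
\def\pkspLp{\mathsf{pk\text{-}spLp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
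\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The classification problem for Laplace duality]{The classification problem for Markov processes in Laplace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two positive Markov processes are in Laplace duality when $\EE_x[e^{-X_ty}]=\EE^y[e^{-xY_t}]$. Foucart and Vidmar encoded the dynamics of such a pair in a symbol and asked whether all symbols are given by a certain L\'evy-Khintchine formula. We show that they are not, and that adding terms to the formula cannot help: in the closed cone generated by the symbols of dual pairs, the extreme rays are dense, and even residual. We then prove that a L\'evy-Khintchine formula does hold for the dualities that come from a genealogy. Namely, we determine the symbols of all Markov scaling limits of exchangeable additive population models, with no assumption on the numbers of parents or offspring. They consist of a branching mechanism, a dual branching mechanism, a Brownian environment and a L\'evy measure on bipartite graphexes, and all such data occur. In particular, every L\'evy-Khintchine drift-interaction arises from these models, whereas branching with collision jumps does not.
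\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and aims}
Many Markov models of populations are tractable because they have a dual. For processes $X$ and $Y$ with values in $[0,\infty]$ the basic relation is Laplace duality,
\begin{equation}\label{eq:ld}
\EE_x[e^{-X_ty}]=\EE^y[e^{-xY_t}].
\end{equation}
When $Y$ is deterministic, $X$ is a continuous-state branching process, and two classical facts describe the situation. These processes are parametrized by L\'evy-Khintchine functions, Silverstein \cite{Sil}, and they are the scaling limits of Galton-Watson processes, Lamperti \cite{Lam} and Grimvall \cite{Gri}. Kawazu and Watanabe \cite{KW} extended both facts to immigration. For moment duality in neutral populations the analogous result is the classification of the limits of Cannings models by M\"ohle and Sagitov \cite{MS}.

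The general theory of \eqref{eq:ld} was initiated by Foucart and Vidmar \cite{FV}. They attach to a dual pair its Laplace symbol
\begin{equation}\label{eq:symbol}
\psi(x,y)=\lim_{t\downarrow0}\frac{\EE_x[e^{-(X_t-x)y}]-1}{t},\qquad x,y\in(0,\infty),
\end{equation}
show that it is of L\'evy-Khintchine type in each variable separately, and collect the known examples in the cone $\LDS$ of the functions
\begin{equation}\label{eq:LDS}
x\Psi(y)+\hat\Psi(x)y+x^2\Sigma(y)+\hat\Sigma(x)y^2+\mathbf\Sigma(x,y)-\mathbf\Phi(x,y)+\kappa(xy).
\end{equation}
Here $\Psi,\hat\Psi$ and $\Sigma,\hat\Sigma\ge0$ are branching mechanisms, and $\kappa$ is the Laplace exponent of a L\'evy process with jumps $\ge-1$. The terms $\mathbf\Sigma$ and $\mathbf\Phi$ are mixtures, with respect to positive measures, of the products $(e^{-vx}-1+vx)(e^{-uy}-1+uy)$ and $(1-e^{-vx})(1-e^{-uy})$ respectively.

Our aim is to find out what becomes of the two classical facts in this generality.
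\begin{enumerate}[(i)]
\item\label{aim:1} Does every symbol belong to $\LDS$? This is the question that closes \cite[Section 4]{FV}. If the answer is no, is there another L\'evy-Khintchine formula?
\item\label{aim:2} Which dual pairs are scaling limits of discrete population models? This is raised for $\LDS$ at the end of \cite[Section 6]{FV}. Foucart and Rebotier \cite{FR} study the symbols $x\Psi(y)+\hat\Psi(x)y$ in depth and leave their derivation from discrete models open.
\end{enumerate}
The earlier work closest to \ref{aim:2} is that of Alkemper and Hutzenthaler \cite{AH}. They derive the Laplace duality of logistic Feller diffusions from Harris' graphical construction \cite{Har}, using events that involve two individuals at a time. We keep their way of rescaling and allow arbitrary events. See also Bansaye et al.\ \cite{BCM} for convergence criteria covering competition and random environments, and Gonz\'alez Casanova and Span\`o \cite{GS} for multi-parent models in moment duality.

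\subsection{Main results and plan of the article}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:dense} we settle \ref{aim:1}. A short example shows that $\LDS$ does not contain all symbols, and that a process with a Laplace dual need not even be stochastically monotone. The main result of the section is that this failure cannot be repaired. Call a symbol \emph{indecomposable} if it spans an extreme ray of the cone of all symbols, modulo the linear drift $xy$. Theorem~\ref{thm:dense} states that
\begin{center}
the symbol of every dual pair is a limit of indecomposable symbols of dual pairs.
\end{center}
Moreover, a typical symbol in the sense of Baire is indecomposable. Any integral formula covering all symbols must therefore list a typical symbol among its own integrands (Corollary~\ref{cor:noLK}). In this sense Laplace duality has no L\'evy-Khintchine formula. The phenomenon is the one known from Poulsen's simplex \cite{Pou}.

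The picture changes when the duality comes from a genealogy. In an \emph{additive model}, consecutive generations are linked by independent exchangeable random bipartite graphs, and an individual carries a type if at least one of its parents does. Descendants and ancestors are then in pathwise duality. Theorems~\ref{thm:LK} and~\ref{thm:limits}, proved in Sections~\ref{sec:LK} and~\ref{sec:limits}, answer \ref{aim:2} for these models. They show that $\psi$ is the symbol of a scaling limit of additive models if and only if
\begin{equation}\label{eq:LK}
\psi(x,y)=x\Psi(y)+\hat\Psi(x)y+cx^2y^2+\int\big(e^{xy}K(x,y)-1+\hh(K)xy\big)\,\Pi(\dd K).
\end{equation}
Here $\Psi,\hat\Psi$ are arbitrary branching mechanisms, $c\ge0$, and $\hh(K)$ is a compensator. The L\'evy measure $\Pi$ lives on an explicit family of kernels $K$, indexed by bipartite graphexes. No moment condition is imposed on the models, and the existence of the derivative \eqref{eq:symbol} is part of the conclusion.

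Formula \eqref{eq:LK} goes far beyond $\LDS$, but does not contain it. The terms $x\Psi(y)$, $\hat\Psi(x)y$, $-\mathbf\Phi$ and $\kappa(xy)$ of \eqref{eq:LDS} all come from additive models. The branching processes with collisions of \cite{FV24} do so only if the collisions produce no jumps, and $\mathbf\Sigma$ only if it is a function of $xy$ (Corollary~\ref{cor:collisions}).

Two limitations should be noted. Convergence of processes is meant in the sense of finite-dimensional distributions. Also, we classify symbols, which need not determine the behavior at $0$ and $\infty$.

\section{Preliminaries}\label{sec:prelim}
\subsection{L\'evy-Khintchine forms and symbols}
We put $\ee(x,y):=\ee^y(x):=e^{-xy}$ and $[n]:=\{1,\dots,n\}$, and we write $xy$ also for the function $(x,y)\mapsto xy$. For completely monotone and Bernstein functions we refer to \cite{SSV}.

For $x\ge0$ let $\pkLp_x$ be the convex cone of the functions
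\[
\kappa(y)=\int_{[-x,\infty)}\big(e^{-uy}-1+uy\mathbbm 1_{[-1,1]}(u)\big)\nu(\dd u)+ay^2-by-k,\qquad y\in(0,\infty),
\]
where $\nu$ is a L\'evy measure, $a,k\ge0$ and $b\in\RR$. The members of $\pkspLp:=\pkLp_0$ are the branching mechanisms. We use two facts from \cite[Subsection 2.4]{FV}: the cone $\pkLp_x$ is closed under finite pointwise limits on $(0,\infty)$, and $\kappa$ determines $(\nu,a,b,k)$. By the latter, if $\kappa=\kappa_1+\kappa_2$ within $\pkLp_x$, then the parameters $\nu,a,k$ of $\kappa_1$ are dominated by those of $\kappa$.

\begin{definition}
A (Laplace dual) \emph{symbol} is a function $\psi:(0,\infty)^2\to\RR$ such that $\psi(x,\cdot)\in\pkLp_x$ and $\psi(\cdot,y)\in\pkLp_y$ for all $x,y>0$. The cone of all symbols is denoted $\Sym$. A \emph{summand} of $\psi$ is a $\psi_1\in\Sym$ with $\psi-\psi_1\in\Sym$.
\end{definition}
This is the notion of \cite{FV} with the boundary values disregarded. Each $\kappa\in\pkLp_x$ is convex with $\kappa(0+)\le0$. Therefore
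\begin{equation}\label{eq:mono}
\psi(x,y)/(xy)\text{ is nondecreasing in each variable, for every }\psi\in\Sym.
\end{equation}
It follows that symbols are jointly continuous, and that a pointwise convergent sequence of symbols converges locally uniformly to a symbol. We regard $\Sym$ as a closed subset of the Fr\'echet space $\mathsf C((0,\infty)^2)$.

\subsection{Kernels in Laplace duality}
Let $\KK$ be the set of functions $K:(0,\infty)^2\to[0,1]$ that are completely monotone in each variable separately. It is convex, and closed under products and pointwise limits. Since $|\partial_xK|\le1/x$ and $|\partial_yK|\le1/y$, it is compact and metrizable for pointwise convergence.

We extend $K\in\KK$ to $[0,\infty)^2$ by monotone limits. By Bernstein's theorem there are Markov kernels $p_K,q_K$ on $[0,\infty]$, with $\infty$ absorbing, such that
\[
K(x,y)=\int_{[0,\infty)}e^{-uy}p_K(x,\dd u)=\int_{[0,\infty)}e^{-xv}q_K(y,\dd v),\qquad x,y\in[0,\infty).
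\]
We write $P_K$ for the operator associated with $p_K$. For $K,L\in\KK$ put, with all integrals over $[0,\infty)$,
\begin{align*}
(K\circ L)(x,y)&:=\iint e^{-uv}p_K(x,\dd u)q_L(y,\dd v)\\
&\phantom{:}=\int L(u,y)p_K(x,\dd u)=\int K(x,v)q_L(y,\dd v).
\end{align*}
Then $K\circ L\in\KK$, $p_{K\circ L}=p_Kp_L$ and $q_{K\circ L}=q_Lq_K$. The operation $\circ$ is associative, has unit $\ee$, and is nondecreasing in each argument. A $\circ$-semigroup $(K_t)_{t\ge0}$ with $K_0=\ee$ thus defines two Markov processes on $[0,\infty]$ that satisfy \eqref{eq:ld} with $e^{-0\cdot\infty}=e^{-\infty\cdot0}=0$. In the terminology of \cite{FV} they are in $(0^+\cdot\infty,\infty\cdot0^+)$-Laplace duality.

For $K\in\KK$ and $\lambda>0$, the function $\lambda(e^{xy}K-1)$ is the symbol of the dual pair that jumps at rate $\lambda$ according to $p_K$ and $q_K$. Conversely, by \eqref{eq:symbol}, the symbol of any dual pair is a limit of such functions, whatever the boundary conventions. Hence the closed convex cone
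\[
\Real:=\overline{\{\lambda(e^{xy}K-1):\lambda>0,\ K\in\KK\}}\subset\Sym
\]
is the closure of the set of symbols of dual pairs.

We write $K_n\Rightarrow K$ if $K_n\to K$ pointwise on $[0,\infty)^2\setminus\{(0,0)\}$.
\begin{lemma}\label{lem:conv}
Suppose $K_n\Rightarrow K$ and $L_n\Rightarrow L$. Then $K_n\circ L_n\to K\circ L$ in $\KK$. If $f_n\to f$ in $\mathsf C_0([0,\infty))$, then the continuous functions $P_{K_n}f_n$ converge to $P_Kf$ locally uniformly on $[0,\infty)$.
\end{lemma}
\begin{proof}
For $x,y>0$ the restrictions of $p_{K_n}(x,\cdot)$ and $q_{L_n}(y,\cdot)$ to $[0,\infty)$ converge weakly, because their Laplace transforms and total masses converge. So do their products, which gives the first claim. The second claim holds for $f_n=f=\ee^y$, $y>0$, since monotone functions converging to a continuous one converge locally uniformly. It extends by the Stone-Weierstrass theorem.
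\end{proof}

\section{Laplace dual symbols: indecomposability}\label{sec:dense}
\subsection{Symbols with finitely many jump sizes}
For finite sets $\sA,\sB\subset(0,\infty)$ and real numbers $c_{ab}$ consider
\begin{align*}
B(x,y)&=\sum_{a\in\sA,\,b\in\sB}c_{ab}(1-e^{-ax})(1-e^{-by})\\
&=\sum_{b\in\sB}\mu_b(x)(1-e^{-by})=\sum_{a\in\sA}\hat\mu_a(y)(1-e^{-ax}).
\end{align*}
We call the functions $\mu_b$ the \emph{columns} and the functions $\hat\mu_a$ the \emph{rows} of $B$. Let $\BB(\sA,\sB)$ be the cone of those $B$ whose rows and columns are all nonnegative. We do not require $c_{ab}\ge0$.

On this cone $\|B\|:=\sup B=\sum c_{ab}$ is additive. We write $B'\preceq B$ if $B'$ and $B-B'$ both belong to $\BB(\sA,\sB)$. We call $B$ \emph{extreme} if $\|B\|=1$ and every $B'\preceq B$ is a multiple of $B$. If $\|B\|=1$, then $1-B$ and $\ee\cdot(1-B)$ belong to $\KK$. So both $e^{xy}(1-B)-1$ and $-B$ are symbols of dual pairs of conservative jump processes with bounded rates.

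\begin{example}\label{ex:counter}
Let
\begin{align*}
B(x,y)&:=2(1-e^{-x})(1-e^{-y})+(e^{-x}-e^{-2x})(1-e^{-2y})\\
&\phantom{:}=(1-e^{-y})^2(1-e^{-x})+(1-e^{-2y})(1-e^{-2x}).
\end{align*}
The process $X$ with symbol $-B$ jumps by $1$ at rate $2(1-e^{-x})$ and by $2$ at rate $e^{-x}-e^{-2x}$. In \eqref{eq:LDS}, the jump measure at $x$ is the sum of a measure that is nondecreasing in $x$ and of the dilation by $x$ of the L\'evy measure of $\kappa$. If it is carried by $\{1,2\}$ for all $x$, then $\kappa$ has no jumps, and the rates are nondecreasing. Hence $-B\notin\LDS$. As $-B$ is continuous up to the axes and may be set to zero at infinity, the question in \cite{FV} has a negative answer. Note also that $\PP_1(X_t\ge3)>\PP_{3/2}(X_t\ge3)$ for small $t>0$, so $X$ is not stochastically monotone.
\end{example}

\subsection{Density of the indecomposable symbols}
Since $\pm xy\in\Sym$, extremality has to be understood modulo $xy$.
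\begin{definition}
A symbol $\psi\notin\RR xy$ is \emph{indecomposable} if each of its summands is a linear combination of $\psi$ and $xy$.
\end{definition}

\begin{theorem}\label{thm:dense}
We have the following assertions.
\begin{enumerate}[(i)]
\item\label{dense:1} Every $\psi\in\Real$ is a limit of indecomposable symbols of the form $\lambda(e^{xy}(1-B)-1)$, with $\lambda>0$ and $B$ extreme.
\item\label{dense:2} If $-\psi$ is a Bernstein function in each variable, then $\psi$ is a limit of indecomposable symbols of the form $-\lambda B$, with $\lambda>0$ and $B$ extreme.
\item\label{dense:3} The indecomposable members of $\Real$ form a dense $G_\delta$ subset of $\Real$.
\end{enumerate}
\end{theorem}
By \ref{dense:2}, the phenomenon is already present for processes with nondecreasing paths. It owes nothing to negative jumps or to killing.

\begin{corollary}\label{cor:noLK}
Let $(\psi_\theta)_{\theta\in\Theta}$ be a measurable family of symbols. Suppose that every $\psi\in\Real$ can be written as $bxy+\int\psi_\theta\,\Lambda(\dd\theta)$, with $b\in\RR$ and a positive measure $\Lambda$, the integral converging absolutely at each point. Then the set $\{c\psi_\theta+bxy:\theta\in\Theta,\ b,c\in\RR\}$ contains a dense $G_\delta$ subset of $\Real$.
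\end{corollary}
The proofs are given at the end of the section, after two propositions. We start with a form of the Markov-Luk\'acs decomposition, cf.\ Karlin and Shapley \cite{KS}.

\begin{lemma}\label{lem:ML}
A polynomial $\rho$ of degree at most $n$ that is strictly positive on $[0,1]$ is the sum of two polynomials $\rho^+,\rho^-$ that are nonnegative on $[0,1]$, have degree exactly $2n+2$, and have all their zeros in $[0,1]$.
\end{lemma}
\begin{proof}
Put $w=(1+\cos t)/2$. By the Fej\'er-Riesz theorem, $\rho(w)=|H(e^{\mathrm it})|^2$, where $H$ is a real polynomial of degree at most $n$ with $H(0)>0$ and no zero in the closed unit disc. We can write
\[
e^{-\mathrm i(n+1)t}H(e^{\mathrm it})=U(w)+\mathrm iV(w)\sin t
\]
with real polynomials $U,V$ of degrees exactly $n+1$ and $n$. The function $\log H$ is analytic near the disc and real on $[-1,1]$. So the argument of the left-hand side moves continuously from $0$ to $-(n+1)\pi$ as $t$ runs through $[0,\pi]$. Thus $U$ has $n+1$ zeros and $V$ has $n$ zeros in $(0,1)$. Take $\rho^+=U^2$ and $\rho^-=4w(1-w)V^2$.
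\end{proof}

\begin{proposition}\label{prop:dense}
For every $K\in\KK$, the function $1-K$ is a pointwise limit of extreme members of cones $\BB(\sA,\sB)$.
\end{proposition}
\begin{proof}
The plan is to split each row into two pieces that cannot be split further, and to place them at nearby jump sizes. One column then ties the two pieces of each row together, and a second column ties the rows to each other.

\emph{Step 1: reduction to polynomials.} Fix $h\in(0,1)$ and write $z=e^{-hx}$, $w=e^{-hy}$. Define $F$ on $[0,1]^2$ by $F(z,w):=1-K\big(\frac{1-z}h,\frac{1-w}h\big)$ if $z,w<1$, and by $F:=0$ otherwise. Let $F_n$ be its Bernstein polynomial of degree $n$ in each variable.

For fixed $w\in[0,1]$, $F_n(\cdot,w)$ is the Bernstein polynomial of a mixture of functions $1-e^{-u(1-z)}$, $u\in(0,\infty]$, where $u=\infty$ stands for $\mathbbm 1_{\{z<1\}}$. The forward differences of order $i\ge1$ of such a mixture are nonpositive. The coefficient of $z^i$ in a Bernstein polynomial is $\binom ni$ times the $i$-th difference at $0$ with step $1/n$. Since also $F_n(1,w)=0$, we see that $F_n(\cdot,w)$ is a nonnegative combination of the $1-z^i$, $i\in[n]$. By symmetry $F_n\in\BB(h[n],h[n])$, and $\|F_n\|=F(0,0)\le1$.

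With $\gamma:=1-(1-h)\|F_n\|\in[h,1]$ and a small $\delta>0$, set
\[
B^*:=(1-\delta)\Big((1-h)F_n+\frac\gamma n\sum_{i\in[n]}(1-z^i)(1-w)\Big)+\delta(1-z)^n(1-w^{n+1}).
\]
Letting $\delta\to0$, then $n\to\infty$, then $h\to0$, we get $B^*\to1-K$ pointwise in $(x,y)$. It therefore suffices to approximate $B^*$. Since $(1-z)^n=\sum_{i\in[n]}(-1)^{i+1}\binom ni(1-z^i)$, the following hold when $\delta$ is small enough:
\begin{itemize}
\item $B^*\in\BB(h[n],h[n+1])$ and $\|B^*\|=1$;
\item the row at $ih$ is $(1-w)\rho_i(w)$, where $\rho_i$ has degree at most $n$ and is strictly positive on $[0,1]$;
\item the column at $(n+1)h$ is $\delta(1-z)^n$, and none of its $n$ coefficients vanishes.
\end{itemize}

\emph{Step 2: splitting the rows.} Decompose $\rho_i=\rho_i^++\rho_i^-$ by Lemma~\ref{lem:ML} and put $D:=2n+3$. For $\eta\in(0,h)$ let
\begin{align*}
B_\eta&:=\sum_{i\in[n]}(1-w)\Big(\rho_i^+(w)(1-e^{-ihx})+\rho_i^-(w)(1-e^{-(ih+\eta)x})\Big)\\
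&\qquad+C\eta(1-e^{-hx/2})\sum_{j\in[D]}(1-w^j).
\end{align*}
Its rows, indexed by $\sA_\eta:=\{h/2\}\cup h[n]\cup(h[n]+\eta)$, are nonnegative. Furthermore
\[
0\le e^{-ihx}-e^{-(ih+\eta)x}\le\eta xe^{-hx}\le\tfrac{2\eta}h(1-e^{-hx/2}).
\]
So, for a large constant $C$ independent of $\eta$, each column of $B_\eta$ dominates the corresponding column of $B^*$. Thus $B_\eta\in\BB(\sA_\eta,h[D])$. As $\eta\to0$ its columns converge uniformly to those of $B^*$, which are zero beyond $(n+1)h$.

\emph{Step 3: rigidity.} We claim that, for any choice of $B'_\eta\preceq B_\eta$,
\begin{equation}\label{eq:rigid}
B'_\eta-\|B'_\eta\|B^*\to0\quad\text{uniformly as }\eta\to0.
\end{equation}
The row of $B'_\eta$ at $ih$ is a polynomial in $w$ of degree at most $D$, lying between $0$ and $(1-w)\rho_i^+$ on $[0,1]$. The latter has $D$ zeros in $[0,1]$, counted with multiplicity. So the row equals $\theta_i^+(1-w)\rho_i^+$ for some $\theta_i^+\in[0,1]$. Likewise the row at $ih+\eta$ is $\theta_i^-(1-w)\rho_i^-$, and the row at $h/2$ has coefficients $O(\eta)$.

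Along any sequence $\eta\to0$ we can extract a subsequence on which all $\theta_i^\pm$ converge. Denoting the limits by the same letters, $B'_\eta$ then converges uniformly, column by column, to
\[
B'=\sum_{i\in[n]}(1-z^i)(1-w)(\theta_i^+\rho_i^++\theta_i^-\rho_i^-)(w).
\]
Each column of $B'$ lies between $0$ and the corresponding column of $B^*$. In particular the column at $Dh$ vanishes. As the leading coefficients of $\rho_i^+$ and $\rho_i^-$ are opposite and nonzero, this forces $\theta_i^+=\theta_i^-=:\theta_i$ for every $i$.

The column of $B'$ at $(n+1)h$ is now $\delta\sum_i\theta_i(-1)^{i+1}\binom ni(1-z^i)$. It has degree at most $n$ and lies between $0$ and $\delta(1-z)^n$ on $[0,1]$, so it is a multiple of $(1-z)^n$. Hence all the $\theta_i$ are equal, and $B'=\|B'\|B^*$. This proves \eqref{eq:rigid}.

\emph{Step 4: selecting an extreme function.} By Minkowski's theorem, $B_\eta$ is a finite sum $\sum_k\lambda_kE_k$ with $\lambda_k\ge0$ and $E_k$ extreme in $\BB(\sA_\eta,h[D])$. Here $\sum_k\lambda_k=\|B_\eta\|\to1$. Fix $(x,y)$. Apply \eqref{eq:rigid} to the sum over those $k$ for which $E_k(x,y)>B^*(x,y)$, and to the sum over the other $k$. This gives
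\[
\sum_k\lambda_k|E_k(x,y)-B^*(x,y)|\to0\quad\text{as }\eta\to0.
\]
Summing over any finite set of points, we find for small $\eta$ an $E_k$ that is arbitrarily close to $B^*$ on this set.
\end{proof}

\begin{proposition}\label{prop:faces}
If $B$ is extreme in $\BB(\sA,\sB)$, then $-B$ and $e^{xy}(1-B)-1$ are indecomposable.
\end{proposition}
\begin{proof}
Both symbols have jumps, so neither is a multiple of $xy$.

\emph{The symbol $-B$.} Let $\psi_1$ be a summand. By domination of the parameters,
\[
-\psi_1(x,y)=\sum_{b\in\sB}\mu'_b(x)(1-e^{-by})+\beta(x)y=\sum_{a\in\sA}\hat\mu'_a(y)(1-e^{-ax})+\hat\beta(y)x,
\]
with $0\le\mu'_b\le\mu_b$ and $0\le\hat\mu'_a\le\hat\mu_a$. So $\psi_1$ lies in the tensor product of $\mathrm{lin}\{x,1-e^{-ax}:a\in\sA\}$ and $\mathrm{lin}\{y,1-e^{-by}:b\in\sB\}$. Since $\mu'_b$ and $\hat\mu'_a$ are bounded, the terms $x(1-e^{-by})$ and $(1-e^{-ax})y$ do not occur. Thus $\psi_1\in-B'+\RR xy$ for some $B'\preceq B$, and $B'$ is a multiple of $B$.

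\emph{The symbol $\psi=e^{xy}(1-B)-1$.} Put $\sB_0:=\sB\cup\{0\}$, $\sA_0:=\sA\cup\{0\}$ and $\mu_0(x):=1-B(x,\infty)\ge0$. Note that $\mu_0(\infty)=0$. We have $\psi=\sum_{b\in\sB_0}\mu_b(x)(e^{-(b-x)y}-1)$. Let $\psi_1$ be a summand and $\phi:=\ee\psi_1$. For $x\notin\sB$, domination gives
\begin{equation}\label{eq:phi}
\phi(x,y)=\sum_{b\in\sB_0}\mu'_b(x)e^{-by}-\big(R(x)+\beta(x)y\big)e^{-xy},
\end{equation}
where $0\le\mu'_b\le\mu_b$ and $R=\sum_{b\in\sB_0}\mu'_b\in[0,1]$. For $y\notin\sA$ there is a transposed formula with $\hat\mu'_a$, $\hat R$, $\hat\beta$.

We first show that $R$ is constant and $\beta$ is affine. The functions of $y$ in \eqref{eq:phi} are linearly independent. By Cramer's rule, the coefficients can locally be expressed through finitely many of the smooth functions $\phi(\cdot,y)$. So they are smooth off $\sB$. Taking $y=1$ also shows that $\beta$ is bounded on bounded sets.

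Let $Q(s):=\prod_{b\in\sB_0}(s-b)$ and $\hat Q(s):=\prod_{a\in\sA_0}(s-a)$, of degrees $n$ and $m$, and let $\mathcal D:=\hat Q(-\partial_x)Q(-\partial_y)$. From \eqref{eq:phi},
\[
-e^{xy}\mathcal D\phi=\hat Q(y-\partial_x)\big(U(x)+V(x)y\big),\qquad V:=\beta Q,\quad U:=RQ-\beta Q'.
\]
This is a polynomial in $y$. Its coefficient of $y^{m+1}$ is $V$, and its coefficient of $y^m$ is $U-mV'$ plus a multiple of $V$. By the transposed formula it is also, for $y\notin\sA$, a polynomial in $x$ of degree at most $n+1$. Hence $V$ and $U$ are polynomials of degree at most $n+1$. So $\beta$ and $R$ are rational functions whose poles lie in $\sB_0$. By boundedness they have no poles. Therefore $\beta$ is affine and $R$ is constant. The same holds for $\hat\beta$ and $\hat R$.

Now $\phi+(R+\beta(x)y)\ee$ and $\phi+(\hat R+\hat\beta(y)x)\ee$ are both annihilated by $\mathcal D$. Their difference is $T\ee$ for a polynomial $T$. The top-degree part of $e^{xy}\mathcal D(T\ee)$ is $x^ny^m$ times that of $T$, so $T=0$. Consequently $R=\hat R$ and $\beta(x)y=\hat\beta(y)x=\gamma xy$ for a constant $\gamma$, and
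\[
B':=\sum_{b\in\sB}\mu'_b(x)(1-e^{-by})=\sum_{a\in\sA}\hat\mu'_a(y)(1-e^{-ax})
\]
satisfies $B'\preceq B$. Thus $B'=\theta B$ for some $\theta$. Finally $R-\theta B(x,\infty)=\mu'_0(x)\to0$ as $x\to\infty$, so $R=\theta$. This gives $\psi_1=\theta\psi-\gamma xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Part \ref{dense:1} follows from the two propositions and the definition of $\Real$. In part \ref{dense:2} we have $e^{\psi/\lambda}\in\KK$ and $\psi=\lim_{\lambda\to\infty}-\lambda(1-e^{\psi/\lambda})$, so the propositions apply again.

For part \ref{dense:3}, write $\psi^\circ:=\psi-\psi(1,1)xy$. For rational points $\xi,\xi'\in(0,\infty)^2$ and $k\in\mathbb N$, let $F_{\xi,\xi',k}$ be the set of symbols $\psi$ that have a summand $\psi_1$ with
\[
|\psi_1^\circ(\xi)\psi^\circ(\xi')-\psi_1^\circ(\xi')\psi^\circ(\xi)|\ge1/k.
\]
By \eqref{eq:mono}, the increments of $\psi_1^\circ/(xy)$ in either variable lie between $0$ and those of $\psi/(xy)$. So, along a convergent sequence of symbols, any normalized summands $\psi_1^\circ$ are relatively compact by the Arzel\`a-Ascoli theorem. Hence $F_{\xi,\xi',k}$ is closed. The indecomposable symbols are those outside $\RR xy$ and outside all these sets. They are dense in $\Real$ by \ref{dense:1}.
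\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noLK}]
Let $\psi=bxy+\int\psi_\theta\,\Lambda(\dd\theta)$ be indecomposable. By \eqref{eq:mono}, the supremum of $|\psi_\theta|$ over any compact set is $\Lambda$-integrable. As $\Sym$ is a closed convex cone, $\int_E\psi_\theta\,\Lambda(\dd\theta)$ is a summand of $\psi$ for every measurable $E$. It therefore lies in $\mathrm{lin}\{\psi,xy\}$. This plane is cut out by countably many linear relations between point values, so $\psi_\theta$ lies in it for $\Lambda$-a.e.\ $\theta$. Not all of these $\psi_\theta$ are multiples of $xy$. Hence $\psi\in\mathrm{lin}\{\psi_\theta,xy\}$ for some $\theta$, and Theorem~\ref{thm:dense}\ref{dense:3} concludes the proof.
\end{proof}

\section{Laplace dual symbols: the genealogical cone}\label{sec:LK}
\subsection{Kernels of graphs and graphexes}
By a \emph{graph} $\Gamma$ we mean a finite bipartite graph with left vertices $i$ of weights $\alpha_i\ge0$ and right vertices $j$ of weights $\beta_j\ge0$. We view $\alpha,\beta$ as measures, write $i\sim j$ for adjacency, and denote by $\partial A$ the set of neighbors of a set $A$. The degrees are $d_i:=\beta(\partial\{i\})$ and $\hat d_j:=\alpha(\partial\{j\})$.

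Given $x,y>0$, sample sets $A$ and $\hat A$ by keeping, independently, each $i$ with probability $1-e^{-x\alpha_i}$ and each $j$ with probability $1-e^{-y\beta_j}$. Then
\[
K_\Gamma(x,y):=\PP(\text{no edge joins $A$ and $\hat A$})=\EE[e^{-y\beta(\partial A)}]=\EE[e^{-x\alpha(\partial\hat A)}],
\]
so $K_\Gamma\in\KK$.

\begin{definition}
Let $\Pure\subset\KK$ be the closure of the set of all $K_\Gamma$, and let $\GG$ be the closed convex hull of $\Pure$. The members of the closed convex cone
\[
\CC:=\overline{\{\lambda(e^{xy}K-1):\lambda>0,\ K\in\GG\}}\subset\Real
\]
are called \emph{genealogical} symbols.
\end{definition}
Both $\Pure$ and $\GG$ are compact, and stable under transposition and under products (take disjoint unions). The set $\Pure$ can be described explicitly.

\begin{definition}
A (bipartite) \emph{graphex} $\WW=(m,S,\hat S,W)$ consists of a number $m\in[0,\infty]$ and measurable maps $S,\hat S:\RR_+\to[0,\infty]$ and $W:\RR_+^2\to[0,1]$. With independent Poisson processes $(u_i)$ and $(v_j)$ on $\RR_+$, of rates $x$ and $y$, we put
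\[
K_\WW(x,y):=e^{-mxy}\,\EE\Big[e^{-y\sum_iS(u_i)-x\sum_j\hat S(v_j)}\prod_{i,j}\big(1-W(u_i,v_j)\big)\Big].
\]
\end{definition}
Equivalently, $p_{K_\WW}(x,\cdot)$ is the law of
\begin{equation}\label{eq:jump}
mx+\sum_iS(u_i)+\int_0^\infty\Big(1-e^{-x\hat S(v)}\prod_i\big(1-W(u_i,v)\big)\Big)\dd v.
\end{equation}

\begin{proposition}\label{prop:graphex}
The set $\Pure$ consists exactly of the kernels $K_\WW$.
\end{proposition}
Graphexes were introduced by Veitch and Roy \cite{VR}, and identified as sampling limits of sparse graphs by Borgs et al.\ \cite{BCCV}. Proposition~\ref{prop:graphex} is a bipartite variant of that identification which allows infinite degrees. Its proof is in Appendix~\ref{app}.

\subsection{The L\'evy-Khintchine formula}
For $K\in\KK$ define
\begin{align*}
\hh(K)&:=1-eK(1,1),\qquad\chi_K:=e^{xy}K-1+\hh(K)xy\in\Sym,\\
\Delta(K)&:=K(1,2)+K(2,1)-4e^{-1}K(1,1)+2e^{-2}.
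\end{align*}
All three are continuous and affine in $K$, and vanish at $K=\ee$. Moreover
\begin{equation}\label{eq:Delta}
\Delta(K)=\int_{[0,\infty]}(e^{-u}-e^{-1})^2(p_K+q_K)(1,\dd u)\ge e^{-2}\hh(K)^2.
\end{equation}
The functionals $\hh$ and $\Delta$ play the roles of $u\mathbbm 1_{[-1,1]}(u)$ and $1\wedge u^2$ in the classical formula.

\begin{theorem}\label{thm:LK}
A function $\psi$ is a genealogical symbol if and only if it has the form \eqref{eq:LK}, where $\Psi,\hat\Psi\in\pkspLp$, $c\ge0$, and $\Pi$ is a Borel measure on $\Pure\setminus\{\ee\}$ such that $\int\Delta\,\dd\Pi<\infty$.
\end{theorem}
We do not claim that the parameters are unique. Think of left vertices as parents and of right vertices as children. Then $\Psi$ is produced by the few parents with many children, $\hat\Psi$ by the few children with many parents, and $c$ by small fluctuations of the total number of edges. The measure $\Pi$ governs exceptional generations, in which the population jumps from $x$ to \eqref{eq:jump}.

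The substance of the theorem is that there is no further, mixed, infinitesimal term. This is expressed by the next proposition, in which
\[
\LL:=\{x\Psi(y)+\hat\Psi(x)y+cx^2y^2:\Psi,\hat\Psi\in\pkspLp,\ c\ge0\}.
\]

\begin{proposition}\label{prop:key}
There are finite constants $C(x,y)$ with the following properties.
\begin{enumerate}[(i)]
\item\label{key:1} For every graph $\Gamma$ there is an $\ell_\Gamma\in\LL$ such that, for all $x,y>0$,
\[
|e^{xy}K_\Gamma(x,y)-1-\ell_\Gamma(x,y)|\le C(x,y)\Delta(K_\Gamma)^{4/3}.
\]
\item\label{key:2} For every $K\in\GG$ and all $x,y>0$, $|\chi_K(x,y)|\le C(x,y)\Delta(K)$.
\end{enumerate}
\end{proposition}
By \ref{key:2} and \eqref{eq:Delta}, $\ee$ is the only zero of $\Delta$ in $\GG$. The proof rests on a refinement of Janson's inequality \cite{Jan} in which all stars are summed exactly. See \cite{MNPS} for general cumulant expansions of this kind. Put $g(s):=e^{-s}-1+s$.

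\begin{lemma}\label{lem:janson}
For a graph $\Gamma$ let $w:=\sum_{i\sim j}\alpha_i\beta_j$ and $\tau:=\sum_{i\sim j}\alpha_i\beta_jd_i\hat d_j$. Then
\[
-\tau x^2y^2\le\log K_\Gamma(x,y)+wxy-x\sum_i\alpha_ig(yd_i)-y\sum_j\beta_jg(x\hat d_j)\le0.
\]
\end{lemma}
\begin{proof}
Let $\PP^*$ be the law of $(A,\hat A)$ given that no edge joins them. Put $\pi_i:=\PP^*(i\in\partial\hat A)$ and $\hat\pi_j:=\PP^*(j\in\partial A)$. Differentiating $K_\Gamma=\EE[e^{-x\alpha(\partial\hat A)}]$ gives $-\partial_x\log K_\Gamma=\sum_i\alpha_i\pi_i$.

Under $\PP^*$ and given $A$, the set $\hat A$ is an unconditioned sample from the complement of $\partial A$. With $Z_i:=\beta(\partial\{i\}\cap\partial A)\in[0,d_i]$ we therefore have
\begin{equation}\label{eq:gibbs}
\pi_i=\EE^*\big[1-e^{-y(d_i-Z_i)}\big],\qquad\EE^*[Z_i]=\sum_{j\sim i}\beta_j\hat\pi_j.
\end{equation}
In particular $\pi_i\le1-e^{-yd_i}\le yd_i$, and by the mean value theorem
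\begin{equation}\label{eq:mvt}
y(1-yd_i)\sum_{j\sim i}\beta_j\hat\pi_j\le1-e^{-yd_i}-\pi_i\le y\sum_{j\sim i}\beta_j\hat\pi_j.
\end{equation}
The transposed relations give $\hat\pi_j\le x\hat d_j$ and
\[
0\le1-e^{-x\hat d_j}-\hat\pi_j\le xy\sum_{i\sim j}\alpha_id_i.
\]
Multiply \eqref{eq:mvt} by $\alpha_i$, sum over $i$, and insert these two bounds. We obtain
\[
0\le\sum_i\alpha_i\pi_i-\sum_i\alpha_i(1-e^{-yd_i})+y\sum_j\beta_j\hat d_j(1-e^{-x\hat d_j})\le2\tau xy^2.
\]
It remains to integrate in $x$, using $K_\Gamma(0,y)=1$ and $1-e^{-s}=s-g(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By affinity and continuity it suffices to prove \ref{key:2} for $K=K_\Gamma$. Write $K=K_\Gamma$ and $\Delta=\Delta(K)$, which is strictly positive because $A$ may be empty. The constants in $O(\cdot)$ depend on $(x,y)$ only. We may assume that $\Delta$ is below a small absolute constant, since otherwise both claims are trivial with $\ell_\Gamma=0$. In particular $K(1,1)\ge1/3$.

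\emph{Step 1: removing heavy vertices.} Let $H$ and $\hat H$ be the sets of left and right vertices of degree greater than $2$. If $A$ meets $H$, then $\beta(\partial A)>2$. So \eqref{eq:Delta} gives $(1-e^{-\alpha(H)})(e^{-1}-e^{-2})^2\le\Delta$. By symmetry,
\[
\alpha(H)+\beta(\hat H)=O(\Delta).
\]
Let $\Gamma'$ be the graph with $H\cup\hat H$ deleted, and let $K'$ be its kernel. Then $0\le K'-K\le x\alpha(H)+y\beta(\hat H)$, whence $\Delta(K')=O(\Delta)$. From now on $d_i,\hat d_j,w,\tau$ refer to $\Gamma'$, so all degrees are at most $2$.

\emph{Step 2: second moments of the degrees.} We show that
\[
s:=\sum_i\alpha_id_i^2=O(\Delta)\quad\text{and}\quad\hat s:=\sum_j\beta_j\hat d_j^2=O(\Delta).
\]
Work in $\Gamma'$ with $x=y=1$. Put $F(A):=e^{-\beta(\partial A)}$ and $a_i:=1-e^{-\alpha_i}$. Bessel's inequality for the independent variables $\mathbbm 1_{\{i\in A\}}$ yields
\[
\Delta(K')\ge\mathrm{Var}\,F(A)\ge\sum_ia_i(1-a_i)\big(\EE[F(A\setminus\{i\})-F(A\cup\{i\})]\big)^2.
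\]
The last expectation is at least $\EE[F(A)-F(A\cup\{i\})]=K'(1,1)\pi_i$. By \eqref{eq:gibbs} and $\hat\pi_j\le1-e^{-2}$,
\[
\pi_i\ge e^{-2}\EE^*[d_i-Z_i]=e^{-2}\sum_{j\sim i}\beta_j(1-\hat\pi_j)\ge e^{-4}d_i.
\]
If $d_i>0$, then $\alpha_i$ is at most the degree of a neighbor. So $\alpha_i\le2$ and $a_i(1-a_i)\ge e^{-4}\alpha_i$. Hence $s=O(\Delta)$, and by symmetry $\hat s=O(\Delta)$.

\emph{Step 3: expansion of $K'$.} Let $\delta>0$. The edges with $d_i\le\delta$ contribute at most $\delta\hat s$ to $\tau$, and those with $\hat d_j\le\delta$ at most $\delta s$. The remaining edges contribute at most
\[
\Big(\sum_{d_i>\delta}\alpha_id_i\Big)\Big(\sum_{\hat d_j>\delta}\beta_j\hat d_j\Big)\le\frac{s\hat s}{\delta^2}.
\]
Taking $\delta=\Delta^{1/3}$ we get $\tau=O(\Delta^{4/3})$.

Put $\theta:=w-1$, $\Sigma(y):=\sum_i\alpha_ig(yd_i)$ and $\hat\Sigma(x):=\sum_j\beta_jg(x\hat d_j)$. The last two are $O(\Delta)$ by Step 2. Lemma~\ref{lem:janson} gives
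\[
\log(e^{xy}K')=-\theta xy+x\Sigma(y)+\hat\Sigma(x)y+O(\Delta^{4/3}).
\]
Evaluating at $(1,1)$ and using \eqref{eq:Delta}, we find $\theta=O(\Delta^{1/2})$. Exponentiating,
\begin{equation}\label{eq:light}
e^{xy}K'-1=-\theta xy+\tfrac12\theta^2x^2y^2+x\Sigma(y)+\hat\Sigma(x)y+O(\Delta^{4/3}).
\end{equation}

\emph{Step 4: restoring the heavy vertices.} No vertex of $H\cup\hat H$ is sampled with probability $1-x\alpha(H)-y\beta(\hat H)+O(\Delta^2)$. Two or more are sampled with probability $O(\Delta^2)$. A given $i\in H$ is the only one sampled with probability $x\alpha_i(1+O(\Delta))$.

On this last event, the conditional probability of seeing no edge is $e^{-yb_i}K'_i$. Here $b_i$ is the weight of the set $J_i$ of neighbors of $i$ outside $\hat H$, and $K'_i$ is the kernel of $\Gamma'$ with $J_i$ deleted. By a union bound and the Cauchy-Schwarz inequality,
\[
0\le K'_i-K'\le xy\sum_{j\in J_i}\beta_j\hat d_j\le xy\sqrt{b_i\hat s}.
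\]
So $e^{-yb_i}(K'_i-K')=O(\Delta^{1/2})$ uniformly in $i$. The vertices $j\in\hat H$ are treated in the same way, with numbers $\hat b_j$. Put
\[
\Phi(y):=\sum_{i\in H}\alpha_i(1-e^{-yb_i}),\qquad\hat\Phi(x):=\sum_{j\in\hat H}\beta_j(1-e^{-x\hat b_j}),
\]
both of which are $O(\Delta)$. We have shown that $K=(1-x\Phi(y)-\hat\Phi(x)y)K'+O(\Delta^{3/2})$. Together with \eqref{eq:light}, this proves \ref{key:1} with
\[
\ell_\Gamma:=-\theta xy+\tfrac12\theta^2x^2y^2+x(\Sigma-\Phi)(y)+(\hat\Sigma-\hat\Phi)(x)y.
\]
It also shows that $e^{xy}K-1=-\theta xy+O(\Delta)$. Hence $\hh(K)=\theta+O(\Delta)$, and \ref{key:2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LK}]
\emph{The cone $\LL$ is closed.} Let $\ell_n=x\Psi_n(y)+\hat\Psi_n(x)y+c_nx^2y^2$ converge pointwise. The mixed second difference of $\ell_n/(xy)$ over $\{1,2\}^2$ equals $c_n$, so $c_n$ converges. Moving a linear term from $\hat\Psi_n$ to $\Psi_n$, we may assume $\hat\Psi_n(1)=0$. Then $\Psi_n(y)=\ell_n(1,y)-c_ny^2$ converges, and therefore so does $\hat\Psi_n$. Both limits belong to $\pkspLp$.

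\emph{Necessity.} A genealogical $\psi$ is a limit of symbols $\psi_n=\int(e^{xy}K-1)\Pi_n(\dd K)$, where each $\Pi_n$ is a finite measure carried by finitely many kernels $K_\Gamma$. The numbers
\[
\int\Delta\,\dd\Pi_n=e^{-2}\big(\psi_n(1,2)+\psi_n(2,1)-4\psi_n(1,1)\big)
\]
are bounded. Along a subsequence, the measures $\Delta\cdot\Pi_n$ thus converge weakly on the compact set $\Pure$. Write the restriction of the limit to $\Pure\setminus\{\ee\}$ as $\Delta\cdot\Pi$.

Choose $\delta_n\to0$ so slowly that $\mathbbm 1_{\{\Delta>\delta_n\}}\Delta\cdot\Pi_n\to\Delta\cdot\Pi$ weakly on $\Pure$. For fixed $(x,y)$, the map $K\mapsto\chi_K(x,y)/\Delta(K)$ is continuous off $\ee$, and bounded by Proposition~\ref{prop:key}\ref{key:2}. Hence
\[
\int_{\{\Delta>\delta_n\}}\chi_K\,\Pi_n(\dd K)\to\int\chi_K\,\Pi(\dd K).
\]
The difference between $\psi_n$ and the left-hand side is
\[
\int_{\{\Delta\le\delta_n\}}(e^{xy}K-1)\,\Pi_n(\dd K)-xy\int_{\{\Delta>\delta_n\}}\hh\,\dd\Pi_n.
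\]
By Proposition~\ref{prop:key}\ref{key:1}, this is a member of $\LL$ up to an error $O(\delta_n^{1/3})$. Since $\LL$ is closed, $\psi-\int\chi_K\,\Pi(\dd K)\in\LL$.

\emph{Sufficiency.} By Proposition~\ref{prop:graphex}, the kernels $e^{-(1\pm\epsilon)xy}$ and $\exp(-xy-\epsilon x(1-e^{-uy}))$ belong to $\Pure$ for $\epsilon\in(0,1)$. Letting $\epsilon\to0$ we find that $\pm xy$ and $x(e^{-uy}-1)$ lie in $\CC$. The average of the first two kernels gives $x^2y^2\in\CC$. As $\pkspLp$ is the closed convex cone generated by $\pm y$ and the $e^{-uy}-1$, $u>0$, we get $\LL\subset\CC$ by symmetry.

Next, for $\delta>0$, the integral $\int_{\{\Delta>\delta\}}\chi_K\,\Pi(\dd K)$ is either zero or a positive multiple of $\chi_{\bar K}$, for a barycenter $\bar K\in\GG$. So it lies in $\CC$. By Proposition~\ref{prop:key}\ref{key:2} it converges to $\int\chi_K\,\Pi(\dd K)$ as $\delta\to0$.
\end{proof}

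\subsection{Comparison with the class $\LDS$}
\begin{corollary}\label{cor:collisions}
We have the following assertions.
\begin{enumerate}[(i)]
\item\label{col:1} Every symbol $x\Psi(y)+\hat\Psi(x)y-\mathbf\Phi(x,y)+\kappa(xy)$ from \eqref{eq:LDS} is genealogical.
\item\label{col:2} The symbol $x\Psi(y)+x^2\Sigma(y)$ of a branching process with collisions is genealogical if and only if $\Sigma(y)=ay+cy^2$ with $a,c\ge0$.
\item\label{col:3} Let $\psi$ be a symbol such that $\psi/(xy)\to0$ when either variable tends to zero, for instance $\psi=\mathbf\Sigma$. Then $\psi$ is genealogical if and only if it is a function of $xy$.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{col:1}. The kernels $e^{-mxy}$, $m\in[0,\infty]$, generate the symbols $\kappa(xy)$. The product of $\ee$ with the kernel of a single edge gives the symbol $-(1-e^{-vx})(1-e^{-uy})$, and these generate $-\mathbf\Phi$. This also proves the ``if'' parts of \ref{col:2} and \ref{col:3}.

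\ref{col:2}. As a function of $x$, the symbol has no jumps and no killing, and neither have its summands. So, in \eqref{eq:LK}, $\hat\Psi$ is a quadratic polynomial. If $\Pi(\Delta>\delta)>0$, then the barycenter $\bar K$ from the preceding proof has $q_{\bar K}(y,\cdot)=\delta_y$ for all $y>0$. This means $\bar K=\ee$, contradicting $\Delta(\bar K)>\delta$. Hence $\Pi=0$, and we conclude by comparing the coefficients of $x^2$.

\ref{col:3}. Divide \eqref{eq:LK} by $xy$. By \eqref{eq:mono}, all terms have nonnegative increments in both variables. Let $M_K(x)\in[0,\infty]$ be the mean of $p_K(x,\cdot)$. As $y\downarrow0$, $\chi_K(x,y)/(xy)$ decreases to $1+\hh(K)-M_K(x)/x$. The increments in $y$ therefore show that $M_K(1)$ and $M_K(2)$ are finite for $\Pi$-a.e.\ $K$. The increments in $x$, with $y\downarrow0$ and Fatou's lemma, show that $\hat\Psi$ is linear and that $M_K(2)=2M_K(1)$ for $\Pi$-a.e.\ $K$. By \eqref{eq:jump},
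\[
M_{K_\WW}(x)=x\Big(m+\int S\Big)+\int_0^\infty\Big(1-e^{-x(\hat S(v)+\int W(u,v)\dd u)}\Big)\dd v,
\]
so this forces $\hat S=0$ and $W=0$ a.e. By symmetry $\Psi$ is linear and $S=0$ a.e. Thus $\Pi$ is carried by the kernels $e^{-mxy}$.
\end{proof}

\section{From additive population models to processes in Laplace duality}\label{sec:limits}
\subsection{The models and their scaling limits}
\begin{definition}
An \emph{additive model} of size $N$ is a random set $G\subset[N]^2$ whose law is invariant under separate permutations of the two coordinates. We read $(i,j)\in G$ as ``$i$ is a parent of $j$''. We write $G(A)$ for the set of children of $A$, and $G^\dagger(\hat A)$ for the set of parents of $\hat A$. With independent copies $G_1,G_2,\dots$ of $G$ we put $A_k:=G_k(A_{k-1})$ and $\hat A_k:=G_k^\dagger(\hat A_{k-1})$.
\end{definition}
The sizes $|A_k|$ and $|\hat A_k|$ are Markov chains, and the pathwise duality reads
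\[
G(A)\cap\hat A=\emptyset\iff A\cap G^\dagger(\hat A)=\emptyset.
\]
Cannings models are the case in which each child has exactly one parent. Permutation-invariant additive particle systems \cite{Har}, such as those of \cite{AH}, are also covered. It suffices to observe them along a time grid and to relabel the sites at random after each step.

A \emph{scaling} is a sequence of additive models of sizes $N_n$, together with numbers $m_n\to\infty$ and $r_n>0$, such that $\hat m_n:=N_n/m_n\to\infty$. For starting points $x,y\in(0,\infty)$ we take $|A_0|=\lfloor m_nx\rfloor\wedge N_n$ and $|\hat A_0|=\lfloor\hat m_ny\rfloor\wedge N_n$, and set
\[
X^n_t:=|A_{\lfloor r_nt\rfloor}|/m_n,\qquad Y^n_t:=|\hat A_{\lfloor r_nt\rfloor}|/\hat m_n.
\]
Convergence in law is understood in $[0,\infty]$. A Markov process $X$ on $[0,\infty]$ is \emph{stochastically continuous} if $X_t\to x$ in $\PP_x$-probability as $t\downarrow0$, for every $x\in[0,\infty]$.

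\begin{theorem}\label{thm:limits}
The symbols of the scaling limits of additive models are exactly those of Theorem~\ref{thm:LK}, in the following sense.
\begin{enumerate}[(i)]
\item\label{lim:1} Let $X$ be a stochastically continuous Markov process on $[0,\infty]$. Suppose that, for some scaling, $X^n_t\to X_t$ in law for all $t\ge0$ and all starting points $x\in(0,\infty)$. Then the limit \eqref{eq:symbol} exists for all $x,y>0$ and has the form \eqref{eq:LK}.
\item\label{lim:2} Every $\psi$ of the form \eqref{eq:LK} is the symbol of a pair $X,Y$ of stochastically continuous Markov processes in $(0^+\cdot\infty,\infty\cdot0^+)$-Laplace duality with the following property. For some scaling, $X^n\to X$ and $Y^n\to Y$ in finite-dimensional distributions, for all starting points in $(0,\infty)$.
\end{enumerate}
\end{theorem}
We prepare the proof with two lemmas. Regard a set $G\subset[N_n]^2$ as a graph with left weights $1/\hat m_n$ and right weights $1/m_n$.

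\begin{lemma}\label{lem:sampling}
We have the following assertions.
\begin{enumerate}[(i)]
\item\label{samp:1} Let $G^n\subset[N_n]^2$ be random sets such that the law of $|G^n(A)|$ depends only on $|A|$. Suppose $\EE[K_{G^n}]\to K$. If $|A^n|/m_n\to x\in(0,\infty)$, then $|G^n(A^n)|/m_n$ converges in law to $p_K(x,\cdot)$. If $K(\infty-,\cdot)=0$, this also holds for $x=\infty$.
\item\label{samp:2} Every $K\in\GG$ is the limit of $\EE[K_{G^n}]$ for some additive models with $N_n=n^2$ and $m_n=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{samp:1}. The quantity $\EE[\exp(-y|G^n(A)|/m_n)]$ is nonincreasing in $|A|$. Its average over the sample $A$ with parameter $x'$ is $\EE[K_{G^n}(x',y)]$, and for this sample $|A|/m_n\to x'$ in probability. So the limit points of $\EE[\exp(-y|G^n(A^n)|/m_n)]$ are at most $K(x',y)$ for $x'<x$, and at least $K(x',y)$ for $x'>x$. Let $x'\to x$.

\ref{samp:2}. For $K=K_\Gamma$, replace each vertex of weight $a$ by $\lfloor an\rfloor$ copies having the same neighbors. Pad both sides with isolated vertices and permute them at random. Finite mixtures and a diagonal argument give the general case.
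\end{proof}

For $K\in\KK$ let $\omega(K)$ be the sum of $|K-\ee|$ over the three points $(1,1)$, $(1,2)$, $(2,1)$. For $x\in(0,\infty)$ and a Borel function $f$ on $[0,\infty]$ that is $C^2$ on $(0,\infty)$, put
\[
\|f\|_x:=\sup_{[0,\infty]}|f|+\sup_{[x/2,2x]}(|f'|+|f''|).
\]
Below, $C_x$ denotes finite constants depending only on $x$. Suppose $f_n:[0,\infty]\to[0,1]$ are completely monotone on $(0,\infty)$. Then $\|f_n\|_x\le C_x$, and for $y>0$
\begin{equation}\label{eq:cmconv}
f_n\to\ee^y\text{ pointwise on }[0,\infty]\quad\Longrightarrow\quad\|f_n-\ee^y\|_x\to0.
\end{equation}
Indeed, the convergence is uniform by monotonicity, and convergent completely monotone functions converge locally uniformly with all their derivatives.

\begin{lemma}\label{lem:step}
Let $K\in\GG$, and let $P$ be a Markov kernel on $[0,\infty]$ that agrees with $p_K$ at the points of $(0,\infty)$. Then, for $x\in(0,\infty)$,
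\begin{equation}\label{eq:step}
|Pf(x)-f(x)|\le C_x\,\omega(K)\|f\|_x.
\end{equation}
If $y>0$ and the $P^j\ee^y$ are $C^2$ on $(0,\infty)$, then for $k\ge1$
\begin{equation}\label{eq:ksteps}
\Big|\frac{P^k\ee^y(x)-e^{-xy}}k-(K-\ee)(x,y)\Big|\le C_x\,\omega(K)\max_{j<k}\|P^j\ee^y-\ee^y\|_x.
\end{equation}
\end{lemma}
\begin{proof}
Taylor's formula in the variable $e^{-u}$ gives, for all $u\in[0,\infty]$,
\[
|f(u)-f(x)+e^xf'(x)(e^{-u}-e^{-x})|\le C_x\|f\|_x(e^{-u}-e^{-x})^2.
\]
The integrals of $e^{-u}-e^{-x}$ and of its square against $p_K(x,\dd u)$ are linear combinations of $(K-\ee)(x,1)$ and $(K-\ee)(x,2)$. By Proposition~\ref{prop:key}\ref{key:2} these are at most $C_x(|\hh(K)|+\Delta(K))\le C_x\omega(K)$ in absolute value. This proves \eqref{eq:step}. For \eqref{eq:ksteps} use the identity $P^k-I-k(P-I)=\sum_{j<k}(P-I)(P^j-I)$.
\end{proof}

\subsection{Identification of the limits}
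The differentiability argument below is in the spirit of Hunt's treatment of convolution semigroups \cite{Hunt}.
\begin{proof}[Proof of Theorem~\ref{thm:limits}\ref{lim:1}]
Let $(P_t)$ be the semigroup of $X$ and $K_t(x,y):=P_t\ee^y(x)$ for $x,y>0$. Let $G^n$ be the ancestry relation across $\lfloor r_nt\rfloor$ generations of the $n$-th model. By Lemma~\ref{lem:sampling}\ref{samp:1}, every limit point of $\EE[K_{G^n}]$ in the compact set $\GG$ equals $K_t$. So $K_t\in\GG$.

By stochastic continuity and \eqref{eq:cmconv},
\[
\eta_{x,y}(T):=\sup_{s\le T}\|P_s\ee^y-\ee^y\|_x\to0\quad\text{as }T\downarrow0.
\]
For $0<t\le T$ apply \eqref{eq:ksteps} with $P=P_t$ and $k=\lfloor T/t\rfloor$. Summing over the three points that define $\omega$, and fixing $T$ small enough, we get $\omega(K_t)\le3/k+\omega(K_t)/2$. Hence $\omega(K_t)\le Ct$ for all $t$, with some $C<\infty$.

Now put $D_t:=(K_t-\ee)(x,y)/t$ and let $T$ be arbitrary. Then \eqref{eq:ksteps} gives $|D_{kt}-D_t|\le CC_x\eta_{x,y}(T)$. As $t\downarrow0$ we have $D_{kt}\to D_T$, because $|K_T-K_{kt}|(x,y)\le\eta_{x,y}(t)$. Thus
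\[
\limsup_{t\downarrow0}|D_t-D_T|\le CC_x\eta_{x,y}(T).
\]
Letting $T\downarrow0$ shows that $D_t$ has a finite limit. Therefore $\psi=\lim_{t\downarrow0}(e^{xy}K_t-1)/t$ exists and belongs to $\CC$, and Theorem~\ref{thm:LK} applies.
\end{proof}

\subsection{Construction of the limits}
\begin{proof}[Proof of Theorem~\ref{thm:limits}\ref{lim:2}]
By Theorem~\ref{thm:LK} there are $L_n\in\GG$ and $r_n>0$ such that $r_n(e^{xy}L_n-1)\to\psi$. Mixing $L_n$ with $\ee$, we may assume that $r_n\to\infty$. To prevent mass from escaping to infinity we perturb these kernels. For $\epsilon\in\{1,\frac12,\frac13,\dots\}$ set
\[
L=L_{n,\epsilon}:=L_n\,e^{-\epsilon(x+y)/r_n}\in\GG,
\]
and write $L^k$ for its $k$-th power under $\circ$. We have $\omega(L)\le C/r_n$. In this proof the constants may depend on the sequence $(L_n,r_n)$, but not on $n$, $\epsilon$ or $k$.

\emph{Step 1: a priori estimates.} By \eqref{eq:step},
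\begin{equation}\label{eq:lip}
|L^{k+1}(x,y)-L^k(x,y)|\le C_x/r_n,\qquad x>0,\ y\ge0.
\end{equation}
Since $L(u,0)\le e^{-\epsilon u/r_n}$, we have $L^{j+1}(x,0)\le L^j(x,\epsilon/r_n)$. By telescoping,
\[
\sum_{j\ge0}\big(L^j(x,0)-L^j(x,\epsilon/r_n)\big)\le1.
\]
By convexity, $\sum_j(L^j(x,0)-L^j(x,\delta))\le\delta r_n/\epsilon$ whenever $\delta\ge\epsilon/r_n$. Average over $\lceil r_n\sqrt\delta\rceil$ consecutive values of $j$, starting from $k$, and use \eqref{eq:lip}. This yields
\begin{equation}\label{eq:tight}
L^k(x,0)-L^k(x,\delta)\le(2C_x+1/\epsilon)\sqrt\delta,\qquad x>0,\ \delta\ge\epsilon/r_n.
\end{equation}
Both estimates also hold with the variables exchanged.

\emph{Step 2: the limiting semigroup.} By compactness of $\GG$, \eqref{eq:lip} and a diagonal argument, we may pass to a subsequence with the following property. For all $\epsilon$ and $t\ge0$ there is a $K^\epsilon_t\in\GG$ such that $L_{n,\epsilon}^{k_n}\to K_t^\epsilon$ whenever $k_n/r_n\to t$. By \eqref{eq:tight} this convergence holds in the sense of $\Rightarrow$. So $(K^\epsilon_t)_{t\ge0}$ is a semigroup by Lemma~\ref{lem:conv}, and $K_0^\epsilon=\ee$.

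Since $\circ$ is monotone, $K_t^\epsilon$ increases to some $K_t\in\GG$ as $\epsilon\downarrow0$. The values on the axes are suprema, so they converge as well. By \eqref{eq:lip} we even have $K^\epsilon_{t_\epsilon}\Rightarrow K_t$ whenever $t_\epsilon\to t$. By Lemma~\ref{lem:conv} again, $(K_t)_{t\ge0}$ is a semigroup. Let $X,Y$ be the associated dual pair. We have $|K_t-\ee|(x,y)\le C_xt$, and then $K_t(0,y)\to1$ and $K_t(x,0)\to1$ as $t\downarrow0$ by monotonicity. So $X$ and $Y$ are stochastically continuous.

\emph{Step 3: the symbol.} Fix $x,y>0$. For $j\le r_nt$, \eqref{eq:lip} gives $|L^j-\ee|(u,y)\le C_ut$ for all $u>0$. By \eqref{eq:cmconv}, it follows that $\|P_L^j\ee^y-\ee^y\|_x\le\eta(t)$, where $\eta$ does not depend on $n,\epsilon,j$, and $\eta(0+)=0$. Multiply \eqref{eq:ksteps} by $r_n$, take $k=\lfloor r_nt\rfloor$ and let $n\to\infty$. We get
\[
\Big|\frac{K^\epsilon_t(x,y)-e^{-xy}}t-\big(\psi(x,y)-\epsilon(x+y)\big)e^{-xy}\Big|\le C_x\eta(t).
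\]
Letting $\epsilon\downarrow0$ and then $t\downarrow0$ shows that the pair $X,Y$ has symbol $\psi$.

\emph{Step 4: approximation by additive models.} Say that a sequence of pairs of processes converges if, for both components $Z$ and every $l$, the transforms $\EE_x[\exp(-\sum_{i\le l}y_iZ_{t_i})]$ converge locally uniformly in $x,y_1,\dots,y_l\in(0,\infty)$ and $0\le t_1\le\dots\le t_l$. This convergence is metrizable, and it implies that of the finite-dimensional distributions. For a Markov process the transform is
\[
P_{t_1}\big(\ee^{y_1}P_{t_2-t_1}(\ee^{y_2}\cdots)\big)(x).
\]
Apply Lemma~\ref{lem:conv} $l$ times, along convergent sequences of parameters. By Step 2, the pair associated with $K^\epsilon$ converges to $(X,Y)$ as $\epsilon\downarrow0$. For fixed $\epsilon$, it is in turn the limit, as $n\to\infty$, of the pair of chains with kernels $p_L,q_L$ making $r_n$ steps per unit of time.

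It remains to approximate these chains for fixed $n$ and $\epsilon$. Take the additive models that Lemma~\ref{lem:sampling}\ref{samp:2} provides for $L$. Since $L(\infty-,\cdot)=0$, Lemma~\ref{lem:sampling}\ref{samp:1} shows that their rescaled one-step laws converge to $p_L(x,\cdot)$ whenever the starting points converge to $x\in(0,\infty]$. Moreover $p_L(x,\cdot)$ is carried by $[\epsilon/r_n,\infty]$. By induction, the joint laws of any fixed number of steps converge along such starting points. The same holds for the backward chains and $q_L$. A diagonal sequence through the three approximations is the required scaling.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:graphex}: limits of graph kernels}\label{app}
A random measure on $\RR_+^2$ is separately exchangeable if its law is invariant under permutations of intervals of equal length, performed separately in the two coordinates. We use the following case of Kallenberg's representation, see \cite{Kal90} or \cite[Theorem 9.23]{Kal05}. The general formula contains diffuse terms as well, which are absent for integer-valued measures.

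\begin{theostar}[Kallenberg]\label{thm:kal}
A locally finite, integer-valued, separately exchangeable random measure on $\RR_+^2$ has the law of
\begin{align*}
&\sum_{i,j}f_1(\vartheta,u_i,v_j,\zeta_{ij})\delta_{(s_i,t_j)}+\sum_{i,k}f_2(\vartheta,u_i,a_{ik})\delta_{(s_i,t_{ik})}\\
&\qquad+\sum_{j,k}f_3(\vartheta,v_j,b_{jk})\delta_{(s_{jk},t_j)}+\sum_kf_4(\vartheta,c_k)\delta_{(s'_k,t'_k)}.
\end{align*}
Here $f_1,\dots,f_4\ge0$ are measurable, and $\vartheta$ and the $\zeta_{ij}$ are uniform on $[0,1]$. The families $(s_i,u_i)_i$, $(t_j,v_j)_j$, $(t_{ik},a_{ik})_k$, $(s_{jk},b_{jk})_k$ and $(s'_k,t'_k,c_k)_k$ are unit rate Poisson processes on $\RR_+^2$ or $\RR_+^3$. All these objects are independent.
\end{theostar}
Given $\vartheta$, the probability that this measure vanishes on a rectangle with sides $x$ and $y$ is $K_{\WW(\vartheta)}(x,y)$. Here $W(u,v)$, $S(u)$, $\hat S(v)$ and $m$ are the Lebesgue measures of the sets on which $f_1,f_2,f_3,f_4$ are positive in their last argument. Two rectangles with disjoint projections on both axes give conditionally independent events.

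\emph{Every $K_\WW$ belongs to $\Pure$.} By truncation and monotone convergence, we may assume that $m,S,\hat S$ are bounded and that $S,\hat S,W$ vanish when an argument exceeds some $M<\infty$. The kernel of $n^2$ disjoint edges with end weights $m/n$ and $1/n$ tends to $e^{-mxy}$. So we may also assume $m=0$.

Form a random graph $\Gamma_n$ as follows. Take $n$ vertices of weight $M/n$ on each side, with independent uniform labels $u_i,v_j\in[0,M]$. Join $i$ and $j$ independently with probability $W(u_i,v_j)$. Then give each $i$ a further private neighbor of weight $S(u_i)$, and each $j$ one of weight $\hat S(v_j)$.

By the Poisson approximation of the binomial law, $\EE[K_{\Gamma_n}]\to K_\WW$ pointwise; in particular $K_\WW\in\KK$. Two independent samples of the $2n$ original vertices are disjoint with probability tending to one, so also $\EE[K_{\Gamma_n}^2]\to K_\WW^2$. Thus $K_{\Gamma_n}\to K_\WW$ in probability at each point, and $K_\WW\in\Pure$.

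\emph{Every $K\in\Pure$ is a graphex kernel.} Let $K_n:=K_{\Gamma_n}\to K$. If $K(1,1)=0$, then $K=0$ by complete monotonicity, which is the case $m=\infty$. Otherwise choose an integer $k_0$ with $2e^{-k_0}<K(1,1)$. Let $a_n(k)$ and $\hat a_n(k)$ be the total weights of the left and right vertices of degree greater than $k$. As
\[
K_n(1,1)\le e^{-a_n(k_0)}+e^{-k_0},
\]
the sequence $a_n(k_0)$ is bounded, and likewise $\hat a_n(k_0)$. Along a subsequence, $a_n(k)\to a(k)$ and $\hat a_n(k)\to\hat a(k)$ for all integers $k\ge k_0$. Let $a$ and $\hat a$ be the decreasing limits of $a(k)$ and $\hat a(k)$.

Choose $k_n\to\infty$ so slowly that $a_n(k_n)\to a$ and $\hat a_n(k_n)\to\hat a$. Let $\Gamma'_n$ be $\Gamma_n$ with the vertices of degree greater than $k_n$ deleted. Then
\[
0\le K_n-e^{-xa_n(k_n)-y\hat a_n(k_n)}K_{\Gamma'_n}\le e^{-xk_n}+e^{-yk_n},
\]
so $K_{\Gamma'_n}\to K':=e^{ax+\hat ay}K$. The factor $e^{-ax-\hat ay}$ can be built into a graphex by adjoining intervals of lengths $a$ and $\hat a$ on which $S$ and $\hat S$, respectively, are infinite. It therefore suffices to treat $K'$.

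Give the vertices of $\Gamma'_n$ independent Poisson processes on $\RR_+$, with their weights as rates. Let $\xi_n$ have a unit mass at $(s,t)$ whenever $s$ is a point of a left vertex and $t$ is a point of an adjacent right vertex. Then $\xi_n$ is separately exchangeable, and it vanishes on a rectangle with sides $x,y$ with probability $K_{\Gamma'_n}(x,y)$.

We check that $\xi_n([0,x]^2)$ is tight for every $x$. Consider the subgraph of $\Gamma_n$ induced by the vertices of degree at most $k$, and let $w$ be its total edge weight. The number of points that it produces in $[0,1]^2$ has mean $w$ and variance at most $(1+2k)w$. By Chebyshev's inequality $K_n(1,1)\le(1+2k)/w$. So, for fixed $k$, the mean number $wx^2$ of its points in $[0,x]^2$ is bounded in $n$. The other vertices of $\Gamma'_n$ have a point in $[0,x]$ with probability at most $x(a(k)-a+\hat a(k)-\hat a)+o(1)$, which is small for large $k$. Tightness follows.

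Along a subsequence, $\xi_n$ thus converges in law, for the vague topology, to a locally finite integer-valued $\xi$. By exchangeability, a horizontal or vertical strip of $[0,x]^2$ of width $x/l$ is charged by $\xi_n$ with probability at most $\PP(\xi_n([0,x]^2)>M)+M/l$, for every $M$. So $\xi$ a.s.\ does not charge any fixed horizontal or vertical line, and the masses of rectangles converge jointly in law.

Hence $\xi$ is separately exchangeable. It vanishes on $[0,x]\times[0,y]$ with probability $K'(x,y)$. It vanishes on both this rectangle and $(x,2x]\times(y,2y]$ with probability $K'(x,y)^2$, because these two events are independent for $\xi_n$. By Theorem~\ref{thm:kal},
\[
\EE[K_{\WW(\vartheta)}(x,y)]=K'(x,y)\quad\text{and}\quad\EE[K_{\WW(\vartheta)}(x,y)^2]=K'(x,y)^2.
\]
So a.s.\ $K_{\WW(\vartheta)}=K'$ at all rational points, and then everywhere by continuity.\qed

\end{document}
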